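\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Networks from dense triplet sets]{The parameterized complexity of building phylogenetic networks from dense triplet sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lca}{\operatorname{lca}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leads}{\rightsquigarrow}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
A standard way to reconstruct a reticulate evolutionary history on a set $X$ of species is to combine rooted trees on three leaves, called triplets, into a phylogenetic network. If the input is dense, that is, contains a triplet on every three species, then a level-$k$ network consistent with it can be found in time $|X|^{O(k)}$ whenever one exists. Whether $k$ can be removed from the exponent has remained open. We show that the problem is W[1]-hard with parameter $k$ and that, under the Exponential Time Hypothesis, it cannot be solved in time $f(k)|X|^{o(k)}$. The known exponent is therefore optimal up to a constant factor. The same holds if $k$ bounds the total number of reticulations, and the lower bounds persist for tree-child and for normal networks.
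\end{abstract}

\maketitle

\section{Introduction}

Hybridization, recombination and lateral gene transfer give rise to evolutionary histories that no tree can describe. Such histories are modelled by phylogenetic networks, in which lineages may merge at vertices called reticulations (all terms are defined in the next section). One well-studied way to obtain a network on a set $X$ of species is to infer rooted trees on three species at a time, and then to look for a network that is consistent with all of these triplets. Since a sufficiently tangled network is consistent with every triplet, one bounds either the number of reticulations or the level, which is the largest number of reticulations in a biconnected component.

For trees the problem is solvable in polynomial time \cite{ASSU81}, but for every fixed level $k\geq 1$ it is NP-hard \cite{JNS06,IKM09}. Attention has therefore centred on triplet sets $R$ that are dense, meaning that they contain at least one triplet on any three species. For these, polynomial-time algorithms were found for level~1 \cite{JS06,JNS06}, for level~2 \cite{Lev2}, and for simple networks of any fixed level \cite{IK11a}. To and Habib \cite{TH09,HT12} then treated all networks of fixed level $k$. Their algorithm runs in time $O(|R|^{k+1}|X|^{\lfloor 4k/3\rfloor+1})$, and a variant minimizes the number of reticulations among level-$k$ networks in time $|X|^{O(k)}$. If $k$ is part of the input, both problems are NP-hard \cite{IK11b}.

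This leaves the question of whether the problems are fixed-parameter tractable, that is, solvable in time $f(k)|X|^{O(1)}$. There were good reasons to hope so. To and Habib compared the minimum level with treewidth and expected their bound to be improvable \cite[Section 4]{TH09}. For the triplets of two binary trees, the minimum number of reticulations equals the hybridization number of the trees, whose computation is fixed-parameter tractable (see \cite{IK11b}). Moreover, Kelk and Scornavacca \cite{KS14} showed that both problems are fixed-parameter tractable if clusters are given in place of triplets, and suggested that their method might extend to other kinds of input, triplets among them.

We answer the question in the negative. Both problems are W[1]-hard and, under the Exponential Time Hypothesis (ETH), neither can be solved in time $f(k)|X|^{o(k)}$ (Theorem~\ref{thm:main}). So the exponent obtained by To and Habib has the right order of growth. The same holds for every class of networks that contains the normal ones, as far as the lower bounds are concerned. We also show that consistency with a network of given level cannot in general be tested on subsets of $X$ of bounded size (Corollary~\ref{cor:local}).

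Our construction has parallels with the way in which Huber and Scholz \cite{HS16} recover a labelled level-1 network from an orthology relation. They use two kinds of three-leaf information. A tricycle $w||yz$ places $w$ below the reticulation of a cycle and $y$ and $z$ on its two sides. Triplets containing a leaf below the reticulation then order the leaves along a side, as recorded in their TopDown graph. We use similar information to constrain an unknown network. Triplets of the TopDown kind force directed paths, and counting reticulations along these paths fixes most of the network. What remains free is how far certain long rows of leaves slide through a reticulation. Sliding does not change an underlying tree, which is why the triplet set can be dense. A tricycle $w||yz$ is not consistent with $yz|w$, so demanding this triplet stops $y$ and $z$ from both sliding onto the sides of the cycle. Two rows running in opposite directions then single out one leaf, and this leaf encodes a vertex of a clique.

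Several other ingredients have precedents. Van Iersel, Kelk and Mnich \cite{IKM09} proved NP-hardness results by fixing a network through its triplets and replicating leaves. Closed sets are the SN-sets of \cite{JS06}, and the pigeonhole argument in Lemma~\ref{lem:simple} is familiar from kernelization \cite{IKS16}. We decompose networks into tree components as in \cite{GDZ17}, count them in the spirit of the history bound of \cite{MG03}, and charge groups of leaves to the first reticulation below them as in \cite{TH09}. Encoding a value by two opposite inequalities is a common device in parameterized reductions \cite{Cyg15}.

Section~\ref{sec:prelim} contains terminology and three general lemmas. In Section~\ref{sec:construction}, we construct the triplet set and the networks intended to be consistent with it. Sections~\ref{sec:blocks} and~\ref{sec:selection} show that any solution has essentially the intended form. We derive the main results in Section~\ref{sec:main}, and end in Section~\ref{sec:conclusion} with some open questions.

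\section{Basic definitions and results}\label{sec:prelim}

Throughout, $X$ is a finite set with at least three elements, $[n]=\{1,\ldots,n\}$, and all paths are directed.

\subsection{Networks, triplets and wedges}
A \emph{network} on $X$ is a directed acyclic graph without parallel arcs that has one \emph{root}, of indegree 0 and outdegree 2, and whose other vertices are \emph{tree vertices} (indegree 1, outdegree 2), \emph{reticulations} (indegree 2, outdegree 1) or \emph{leaves} (indegree 1, outdegree 0). Its set of leaves is $X$. We count the root as a tree vertex and write $\pi(x)$ for the parent of a leaf $x$. A \emph{reticulation arc} is an arc whose head is a reticulation, and a \emph{root path} is a path that starts at the root.

A network is \emph{level-$k$} if each of its biconnected components contains at most $k$ reticulations. It is \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation, and \emph{normal} if, in addition, the ends of no arc are joined by a second path.

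The \emph{triplet} $xy|z=yx|z$ is the rooted binary tree on three leaves in which $x$ and $y$ are siblings. It is \emph{consistent} with a network $N$ if $N$ contains a subdivision of it. A set $R$ of triplets is consistent with $N$ if all its members are, and it is \emph{dense} if it contains a triplet on every 3-subset of $X$.

A \emph{wedge} on $x$ and $y$ consists of two paths, its \emph{legs}, that lead from a common vertex, its \emph{apex}, to $x$ and to $y$, and that have no other vertex in common. We use the following criterion without further reference.

\begin{lemma}\label{lem:wedge}
A triplet $xy|z$ is consistent with a network if and only if some wedge on $x$ and $y$ is disjoint from some root path to $z$.
\end{lemma}

\begin{proof}
Given a subdivision of $xy|z$, extend its path to $z$ backwards to the root. By acyclicity, the extension meets no further vertex of the subdivision. Conversely, suppose a wedge with apex $\nu$ is disjoint from a root path $P$ to $z$. Take a root path to $\nu$ and let $\mu$ be its last vertex on $P$. Its part from $\mu$ to $\nu$, the part of $P$ from $\mu$ to $z$, and the wedge form a subdivision of $xy|z$.
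\end{proof}

\subsection{Components}
Deleting all reticulation arcs splits a network into rooted trees, which we call its \emph{components}. The \emph{top} of a component is its root, which is either a reticulation or the root of the network. A path that starts outside a component can enter it only through its top. So a path with both ends in one component stays inside it, and a root path through a vertex contains all ancestors of that vertex within its component.

We number the components $0,1,2,\ldots$ according to a topological order of their tops. The \emph{index} $\iota(\nu)$ of a vertex $\nu$ is the number of its component. Indices never decrease along a path, and they increase along every reticulation arc.

The \emph{subtree at} $\nu$ is the subtree of the component of $\nu$ that is rooted at $\nu$. For a leaf $x$, let $S(x)$ be the subtree at $\pi(x)$. For distinct leaves $x$ and $y$ in the same component, let $\lca(x,y)$ be their lowest common ancestor in that component, and let $S(x,y)$ be the subtree at that child of $\lca(x,y)$ which lies on the way to $x$. Note that the only wedge on such leaves $x$ and $y$ has apex $\lca(x,y)$.

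The next lemma resembles the ordering criterion in \cite[Lemma 5.1]{HS16}.

\begin{lemma}\label{lem:branch}
Let $x$, $y$ and $z$ be distinct leaves, with $x$ and $y$ in the same component. Any wedge on $x$ and $z$ that avoids $\lca(x,y)$ has its apex in $S(x,y)$. In particular, if $xz|y$ is consistent with the network, then $z$ is reachable from $S(x,y)$, and so $\iota(z)\geq\iota(x)$.
\end{lemma}

\begin{proof}
Traced backwards from $x$, the leg to $x$ follows the component, and it must stop before $\lca(x,y)$. The second statement follows since every root path to $y$ contains $\lca(x,y)$.
\end{proof}

\subsection{Closed sets}
Let $R$ be a set of triplets. A set $L\subseteq X$ is \emph{closed} if $x,y\in L$ and $xz|y\in R$ imply $z\in L$. Closed sets allow us to pass from the level to the number of reticulations.

\begin{lemma}\label{lem:simple}
Let $k\geq1$. Suppose that $R$ is consistent with a level-$k$ network and that $X$ is the only closed set with two or more elements. Then $R$ is consistent with a network that has at most $k$ reticulations and the following property. Among any $5k$ leaves there are two that lie in the same component and whose lowest common ancestor is the parent of one of them.
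\end{lemma}

\begin{proof}
Let $N$ be a level-$k$ network consistent with $R$ that has as few vertices as possible. Suppose $N$ has a cut arc whose head $\nu$ is not a leaf, and let $L$ be the set of leaves below $\nu$. If $x,y\in L$ and $z\notin L$, then $\nu$ lies on every wedge on $x$ and $z$ and on every root path to $y$. So $L$ is closed. If $L=X$, we may replace $N$ by its part below $\nu$. If $|L|=1$, we may replace that part by a leaf. Both operations preserve consistency, contrary to the choice of $N$.

Hence every cut arc ends in a leaf. In particular, no two leaves are siblings. As all degrees are at most three, the non-leaf vertices form one biconnected component. So $N$ has $k'\leq k$ reticulations and, by counting arcs, $|X|+k'-1$ tree vertices.

Call a tree vertex \emph{plain} if it has a leaf child. All but at most $k'$ leaves have a plain parent, so fewer than $2k$ tree vertices are not plain. The plain vertices form disjoint maximal paths, each followed by an arc into a reticulation or into a tree vertex that is not plain. There are thus fewer than $4k$ such paths. Among $5k$ leaves at least $4k$ have plain parents, and two of these parents lie on the same path.
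\end{proof}

\section{Blocks, tokens, and the triplet set $R(\Phi)$}\label{sec:construction}

Fix integers $q\geq1$ and $n\geq2$ and a set $\Phi\subseteq[q]\times[n]\times[q]\times[n]$. A \emph{selection} is a pair $(\sigma,\tau)\in[n]^q\times[n]^q$. It \emph{avoids} $\Phi$ if $(i,\sigma_i,j,\tau_j)\notin\Phi$ for all $i,j\in[q]$. Put
\[k=9q+2.\]
In this section, we associate a network with $k$ reticulations to every selection, and a dense triplet set to $\Phi$. Unless stated otherwise, $i$ and $j$ range over $[q]$.

\subsection{The frame}
We start from the disjoint rooted binary trees in Table~\ref{tab:blocks}, which we call \emph{blocks}. Their leaves are the \emph{fixed tokens}. A fixed token other than $w_1,\ldots,w_q$ is a \emph{port}, and each port has a \emph{target} block.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Block & Tree & Targets\\
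\hline\hline
$O$ & $((o,o'),\langle\beta'_1,\ldots,\beta'_q\rangle)$ & $o,o'\to A_1$;\quad $\beta'_j\to Z_j$\\
\hline
$A_i$ & $(p_i,((a_i,r_i),(s_i,(g_i,\ell_i))))$ & $a_i,p_i,g_i\to B_i$;\quad $s_i\to C_i$;\quad $r_i\to D_i$;\quad $\ell_i\to V_i$\\
$B_i$ & $(b_i,b'_i)$ & $b_i\to A_{i+1}$;\quad $b'_i\to C_i$\\
$C_i$ & $c_i$ & $c_i\to D_i$\\
$D_i$ & $d_i$ & $d_i\to A_{i+1}$\\
$A_{q+1}$ & $\langle u,v_0,\alpha'_1,\ldots,\alpha'_q\rangle$ & $u\to F$;\quad $v_0\to V_1$;\quad $\alpha'_j\to Y_j$\\
\hline
$V_i$, $i<q$ & $v_i$ & $v_i\to V_{i+1}$\\
$V_q$ & $\langle v_q,\alpha_1,\ldots,\alpha_q\rangle$ & $v_q\to F$;\quad $\alpha_j\to Y_j$\\
$F$ & $\langle\beta_1,\ldots,\beta_q\rangle$ & $\beta_j\to Z_j$\\
$Y_j$ & $\eta_j$ & $\eta_j\to W_j$\\
$Z_j$ & $\zeta_j$ & $\zeta_j\to W_j$\\
$W_j$ & $w_j$ & \\
\hline
\end{tabular}
\medskip
\caption{The blocks, in parenthesis notation. A single symbol is a tree with one vertex, and $\langle\cdots\rangle$ is an arbitrary but fixed rooted binary tree with the listed leaves.}\label{tab:blocks}
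\end{table}

Every block $H$ other than $O$ and the $B_i$ is the target of two ports. For each such $H$, add a vertex $h(H)$, arcs from these two ports to $h(H)$, and an arc from $h(H)$ to the root of $H$. For $B_i$, add two vertices $h_i$ and $h(B_i)$, the arcs
\[(a_i,h_i),\quad(p_i,h_i),\quad(h_i,h(B_i)),\quad(g_i,h(B_i)),\]
and an arc from $h(B_i)$ to the root of $B_i$. We call the resulting graph the \emph{frame}. It has $9q+2=k$ vertices of indegree two. It is acyclic, since every port precedes its target in the order
\begin{equation}\label{eq:order}
O,\ A_1,B_1,C_1,D_1,\ \ldots,\ A_q,B_q,C_q,D_q,\ A_{q+1},\ V_1,\ldots,V_q,\ F,\ Y_1,Z_1,W_1,\ \ldots,\ Y_q,Z_q,W_q.
\end{equation}
The $4q+1$ blocks after $A_{q+1}$ are the \emph{lower} blocks.

\subsection{The networks $N_{\sigma,\tau}$}
Given a selection $(\sigma,\tau)$, we obtain a graph $M_{\sigma,\tau}$ by subdividing arcs of the frame with new vertices, the \emph{mobile tokens}, as follows.
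\begin{itemize}
\item Place $x_{i,1},\ldots,x_{i,n}$ in this order on the path from $a_i$ through $h_i$ and $h(B_i)$ to the root of $B_i$, so that precisely $x_{i,\sigma_i}$ lies between $h_i$ and $h(B_i)$.
\item Place $\bar x_{i,n-1},\ldots,\bar x_{i,1}$ in this order on the path $r_i,h(D_i),d_i$, so that $\bar x_{i,t}$ precedes $h(D_i)$ if and only if $t\geq\sigma_i$.
\item Place $y_{j,2},\ldots,y_{j,n}$ in this order on the path $\alpha_j,h(Y_j),\eta_j$, so that $y_{j,t}$ precedes $h(Y_j)$ if and only if $t\leq\tau_j$.
\item Place $z_{j,n-1},\ldots,z_{j,1}$ in this order on the path $\beta_j,h(Z_j),\zeta_j$, so that $z_{j,t}$ precedes $h(Z_j)$ if and only if $t\geq\tau_j$.
\end{itemize}
Some ports receive a second name, in agreement with these rules:
\[\bar x_{i,n}=r_i,\qquad \bar x_{i,0}=d_i,\qquad y_{j,1}=\alpha_j,\qquad z_{j,n}=\beta_j.\]

Every token $e$ other than the $w_j$ has indegree and outdegree one in $M_{\sigma,\tau}$. Replace it by a path with $5k$ vertices and attach leaves $e^1,\ldots,e^{5k}$ to these, from top to bottom. These leaves are the \emph{copies} of $e$, and $w_j$ is its own only copy. The result is a network $N_{\sigma,\tau}$ with $k$ reticulations. Its leaf set $X$ does not depend on the selection, and $|X|=O(q^2n)$. It is normal, because every parent of a reticulation has a leaf as its other child.

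\subsection{The triplets}
Let $R_0$ be the set of triplets that are consistent with $N_{\sigma,\tau}$ for all selections. A token written in a triplet stands for each of its copies. For distinct tokens $e$ and $f$, write $e\leads f$ if every $M_{\sigma,\tau}$ has a path from $e$ to $f$. Then $R_0$ contains the following triplets.
\begin{enumerate}
\item[(R1)] $e^{m'}f|e^m$, if $e\leads f$ and $m<m'$.
\item[(R2)] $e^me^{m'}|f$, if $e$ is a port, $f$ is another fixed token, and $m<m'$.
\item[(R3)] $ef|f'$, if $e\leads f$ and the token $f'\neq e$ is reachable from $e$ in no $M_{\sigma,\tau}$.
\item[(R4)] $ef|f'$, if $e$, $f$ and $f'$ are ports of one block and form this triplet in it.
\end{enumerate}
For (R2), note that after deleting a port from the frame every remaining non-root vertex still has a parent, and so is still reachable from the root. The other three are immediate from Lemma~\ref{lem:wedge}.

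We define $R(\Phi)$ to consist of $R_0$ and the following triplets.
\begin{enumerate}
\item[(T1)] $x_{i,t}\,\bar x_{i,t-1}|f$, for all $t\in[n]$ and all ports $f$ of $A_{i+1}$.
\item[(T2)] $\bar x_{i,t}\,g_i|x_{i,t}$, for all $t\in[n]$.
\item[(T3)] $y_{j,t+1}\,z_{j,t}|w_j$, for all $t\in[n-1]$.
\item[(T4)] $x_{i,t}\,y_{j,t'}|z_{j,t'}$, for all $(i,t,j,t')\in\Phi$.
\end{enumerate}
Here (T1) and (T3) are the triplets that exclude tricycles. Together with (T2), they will force any solution to make a selection. The triplets (T4) test that selection against $\Phi$. All $q^2$ pairs $(i,j)$ are tested through the same two routes, one along the blocks $A_i$ and one along the blocks $V_i$. This is what keeps $k$ linear in $q$.

\begin{lemma}\label{lem:dense}
The set $R(\Phi)$ is dense and can be computed in time polynomial in $q$ and $n$. Its only closed set with two or more elements is $X$.
\end{lemma}

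\begin{proof}
Delete one incoming arc at each vertex of indegree two in the frame, keeping all paths that carry mobile tokens. Deleting the same arcs from $N_{\sigma,\tau}$ and suppressing vertices of indegree and outdegree one gives a binary tree $T$ on $X$ that does not depend on $(\sigma,\tau)$. Its triplets belong to $R_0$, so $R(\Phi)$ is dense.

Whether a triplet is consistent with $N_{\sigma,\tau}$ depends only on the at most three coordinates of $(\sigma,\tau)$ that govern the positions of its leaves. So membership in $R_0$ is decided by at most $n^3$ consistency tests, each of which takes polynomial time \cite{BGHK10}.

Let $L$ be closed with $|L|\geq2$. As $R_0$ contains the triplets of $T$, the set $L$ consists of all leaves below some vertex of $T$. Hence it contains two siblings of $T$. These are either some $w_j$ and a copy of a port, or two copies of one port $e$. In the latter case $e\leads w_j$ for some $j$, and (R1) gives $w_j\in L$. So in both cases $L$ contains some $w_j$ and a copy of some port $e$. By (R3), the set $R_0$ contains $\eta_jw_j|e$ (unless $e=\eta_j$), $\zeta_jw_j|\eta_j$ and $\beta'_j\zeta_j|\eta_j$. Therefore $L$ contains copies of $\eta_j$, $\zeta_j$ and $\beta'_j$. The copies of $\eta_j$ and of $\beta'_j$ lie on different sides of the root of $T$, so $L=X$.
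\end{proof}

\begin{proposition}\label{prop:complete}
The network $N_{\sigma,\tau}$ is consistent with all triplets (T1)--(T3), and with $x_{i,t}\,y_{j,t'}|z_{j,t'}$ whenever $(t,t')\neq(\sigma_i,\tau_j)$. In particular, it is consistent with $R(\Phi)$ if $(\sigma,\tau)$ avoids $\Phi$.
\end{proposition}

\begin{proof}
For each case, Table~\ref{tab:witness} gives a wedge and a root path in $M_{\sigma,\tau}$. Inside $A_i$ they are disjoint because that block contains the triplets $a_ir_i|g_i$, $a_ir_i|s_i$, $s_ig_i|a_i$, $r_ig_i|p_i$, $a_i\ell_i|p_i$ and $g_i\ell_i|r_i$. The inequality in the second column ensures that the paths reach their tokens and are disjoint elsewhere. They yield a wedge and a disjoint root path in $N_{\sigma,\tau}$ for any choice of copies.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|l|l|l|}
\hline
Triplet & Case & Apex & First leg & Second leg & Root path\\
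\hline\hline
$x_{i,t}\bar x_{i,t-1}|f$ & $t\leq\sigma_i$ & in $A_i$ & $a_i$ & $r_i$ & $g_i,b_i$\\
 & $t>\sigma_i$ & in $A_i$ & $a_i$ & $r_i$ & $s_i,c_i,d_i$\\
\hline
$\bar x_{i,t}g_i|x_{i,t}$ & $t<\sigma_i$ & in $A_i$ & $s_i,c_i$ & $g_i$ & $a_i$\\
 & $t\geq\sigma_i$ & in $A_i$ & $r_i$ & $g_i$ & $p_i$\\
\hline
$y_{j,t+1}z_{j,t}|w_j$ & $t<\tau_j$ & in $V_q$ & $\alpha_j$ & $v_q,\beta_j$ & $\alpha'_j,\eta_j$\\
 & $t\geq\tau_j$ & in $V_q$ & $\alpha_j$ & $v_q,\beta_j$ & $\beta'_j,\zeta_j$\\
\hline
$x_{i,t}y_{j,t'}|z_{j,t'}$ & $t<\sigma_i$ & in $A_i$ & $a_i$ & $\ell_i,\alpha_j$ & $p_i,b_i,u,\beta_j$\\
 & $t>\sigma_i$ & in $A_i$ & $g_i$ & $\ell_i,\alpha_j$ & $r_i,d_i,u,\beta_j$\\
 & $t'<\tau_j$ & $x_{i,t}$ & trivial & $b_i,v_0,\alpha_j$ & $\beta'_j$\\
 & $t'>\tau_j$ & $x_{i,t}$ & trivial & $b_i,\alpha'_j$ & $\ell_i,v_q,\beta_j$\\
\hline
\end{tabular}
\medskip
\caption{Wedges and root paths for Proposition~\ref{prop:complete}. Each entry stands for any path through the listed ports to the relevant token.}\label{tab:witness}
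\end{table}

\section{Recognizing blocks: Representatives and exits}\label{sec:blocks}

In this section and the next, we assume that $R(\Phi)$ is consistent with some level-$k$ network. By Lemma~\ref{lem:dense}, it is then consistent with a network $N$ as in Lemma~\ref{lem:simple}. From now on, components, indices and subtrees refer to $N$. Our first aim is to match the components of $N$ with the blocks.

\begin{lemma}\label{lem:rep}
One can choose a copy of each token, denoted by the same symbol as the token, such that the following properties hold.
\begin{enumerate}
\item[(P1)] If $e\leads f$, then $f$ is reachable from $\pi(e)$.
\item[(P2)] If $e$ is a port and $f$ is another fixed token, then $f\notin S(e)$. In particular, the subtrees $S(e)$ of distinct ports are disjoint.
\item[(P3)] If $e$ and $f$ are fixed tokens and $e\leads f$, then $\iota(e)<\iota(f)$.
\item[(P4)] Any three ports that share both a block and a component form the same triplet in the component as in the block.
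\item[(P5)] Fixed tokens of distinct blocks lie in distinct components.
\end{enumerate}
\end{lemma}

\begin{proof}
For each token $e$ other than the $w_j$, Lemma~\ref{lem:simple} gives copies $e^m$ and $e^{m'}$, $m<m'$, that lie in one component and whose lowest common ancestor is the parent of one of them. We choose $e^m$.

If $e\leads f$, then $f$ is reachable from $S(e^{m'},e^m)$ by (R1) and Lemma~\ref{lem:branch}. So this subtree is not the single leaf $e^{m'}$. Hence $\lca(e^m,e^{m'})=\pi(e^m)$, and (P1) follows. In the situation of (P2), the triplet (R2) provides a root path to $f$ that avoids $\pi(e^m)$, so $f\notin S(e)$. The second part of (P2) holds since any two subtrees are nested or disjoint. Property (P3) follows from (P1) and (P2), and (P4) from (R4) and Lemma~\ref{lem:branch}.

For (P5), let $f$ and $f'$ be fixed tokens such that the block of $f$ comes after that of $f'$ in \eqref{eq:order}. Choose a port $e\neq f'$ whose target is the block of $f$. Then $ef|f'$ is of type (R3). If $f$ and $f'$ shared a component, Lemma~\ref{lem:branch} would give $\iota(e)\geq\iota(f)$, contrary to (P3).
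\end{proof}

For a block $H$, let $\iota(H)$ be the least index of a fixed token of $H$. For a port $e$ with target $H$, choose a path from $\pi(e)$ to a fixed token of $H$ of index $\iota(H)$. By (P1) and (P3), such a path exists and contains a reticulation arc. We call its first reticulation arc the \emph{exit} $\eps(e)$ of $e$. The tail of $\eps(e)$ lies in $S(e)$, so distinct ports have distinct exits by (P2). Moreover,
\begin{equation}\label{eq:exit}
\iota(e)<\iota(\text{head of }\eps(e))\leq\iota(H).
\end{equation}

\begin{proposition}\label{prop:count}
The network $N$ has exactly $k$ reticulations. Its components are one component $\wh H$ for each block $H$, and further components $\wh E_1,\ldots,\wh E_q$, such that the following hold.
\begin{enumerate}
\item[(i)] $\wh H$ has index $\iota(H)$, and each fixed token of $H$ lies in $\wh H$ or in some $\wh E_i$.
\item[(ii)] In order of their indices, the components are
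\[\wh O,\ \wh A_1,\wh E_1,\wh B_1,\wh C_1,\wh D_1,\ \ldots,\ \wh A_q,\wh E_q,\wh B_q,\wh C_q,\wh D_q,\ \wh A_{q+1},\]
followed by those of the lower blocks.
\item[(iii)] The ports $b_i,b'_i$ lie in $\wh B_i$, $c_i$ lies in $\wh C_i$, $d_i$ lies in $\wh D_i$, and each of $a_i,p_i,g_i,r_i,s_i$ lies in $\wh A_i$ or in $\wh E_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:exit}, the three exits of $a_i$, $p_i$ and $g_i$ have heads of index greater than $\iota(A_i)$ and at most $\iota(B_i)$. Only two arcs enter a component, so $\iota(B_i)\geq\iota(A_i)+2$. With (P3), we obtain
\[\iota(A_i)+2\leq\iota(B_i)\leq\iota(b'_i)<\iota(c_i)<\iota(d_i)<\iota(A_{i+1}).\]
Also $\iota(A_1)>\iota(o)\geq0$. Hence $\iota(A_{q+1})\geq5q+1$.

Every fixed token $f$ of a lower block satisfies $v_0\leads f$, and so $\iota(f)>\iota(A_{q+1})$. By (P5), these tokens occupy at least $4q+1$ components. As no index exceeds $k=9q+2$, all these estimates are tight. Thus $\iota(O)=0$, $\iota(A_{q+1})=5q+1$,
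\[\iota(A_i)=5i-4,\qquad\iota(B_i)=5i-2,\qquad\iota(c_i)=5i-1,\qquad\iota(d_i)=5i,\]
and each lower block occupies exactly one of the last $4q+1$ components. Let $\wh H$ be the component of index $\iota(H)$ and $\wh E_i$ that of index $5i-3$. This gives (ii), and (i) follows from (P5). By (P3), the ports of $B_i$ and the five listed ports of $A_i$ have index at most $5i$. So (i) implies (iii).
\end{proof}

\section{Recognizing selections: The components $\wh E_i$}\label{sec:selection}

Proposition~\ref{prop:count} does not say what $\wh E_i$ contains. Besides the intended situation, it allows one in which some ports of $A_i$ have moved into $\wh E_i$. We first describe this alternative and then exclude it by means of the mobile tokens. For the next two results, we fix $i\in[q]$ and drop it from the notation.

By \eqref{eq:exit}, three of the four arcs entering $\wh E$ or $\wh B$ are $\eps(a)$, $\eps(p)$ and $\eps(g)$. Let $\varphi$ be the fourth.

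\begin{lemma}\label{lem:two}
One of the following holds.
\begin{enumerate}
\item[(I)] All of $a,p,g,r,s$ lie in $\wh A$, and $\varphi$ leads from $\wh E$ to $\wh B$.
\item[(II)] We can write $\{a,p,g\}=\{e,e',e''\}$ so that $e$ and $e''$ lie in $\wh A$, $e'$ lies in $\wh E$, and the arcs entering $\wh E$ are $\eps(e)$ and $\varphi$. The subtree at $\lca(e,e'')$ contains each of $a,p,g,r,s$ that lies in $\wh A$, but not the tail of $\varphi$.
\end{enumerate}
In both cases, the tail of $\varphi$ lies in neither $S(r)$ nor $S(s)$. Furthermore, the exits of $s$ and $b'$ enter $\wh C$, those of $r$ and $c$ enter $\wh D$, and those of $b$ and $d$ enter $\wh A_{i+1}$.
\end{lemma}

\begin{proof}
At least one of $\eps(a),\eps(p),\eps(g)$ enters $\wh E$. It lies on a path to $\wh B$, so some arc leads from $\wh E$ to $\wh B$. If all of $a,p,g,r,s$ lie in $\wh A$, this arc is $\varphi$, and (I) holds.

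Now suppose that some $f\in\{a,p,g,r,s\}$ lies in $\wh E$. Consider any $e\in\{a,p,g\}$ whose exit enters $\wh E$. Then $e$ lies in $\wh A$, and $eb|f$ is of type (R3). Choose a wedge $\Lambda_e$ on $e$ and $b$ and a root path $P_e$ to $f$ disjoint from it. As $P_e$ avoids $\pi(e)$, it enters $\wh E$ by the arc other than $\eps(e)$. The apex of $\Lambda_e$ is an ancestor of $e$, and the top of $\wh E$ lies on $P_e$, so $\Lambda_e$ avoids $\wh E$. Consequently, exactly one arc $\psi$ enters $\wh B$ from outside $\wh E$, and the leg of $\Lambda_e$ to $b$ uses $\psi$.

Assume that the exits of two ports $e_1,e_2\in\{a,p,g\}$ enter $\wh E$. Then $P_{e_1}$ uses $\eps(e_2)$ and so contains $\lca(e_1,e_2)$. By Lemma~\ref{lem:branch}, the apex of $\Lambda_{e_1}$ lies in $S(e_1,e_2)$. Since $\Lambda_{e_1}$ avoids $\wh E$, the tail of $\psi$ lies in $S(e_1,e_2)$ too. By symmetry it also lies in $S(e_2,e_1)$, which is impossible.

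So exactly one of the three exits, say $\eps(e)$, enters $\wh E$, together with $\varphi$. The other two enter $\wh B$. One of them, $\eps(e')$, comes from $\wh E$, and the other, $\psi=\eps(e'')$, comes from $\wh A$. Both legs of $\Lambda_e$ meet $\wh A$, one in $S(e)$ and one in $S(e'')$, so its apex is $\lca(e,e'')$. The path $P_e$ uses $\varphi$ and avoids this apex. Hence the tail of $\varphi$ is not in the subtree at $\lca(e,e'')$. In the block $A$, the ports $r$ and $s$ lie below the lowest common ancestor of any two of $a,p,g$. So (P4) completes the proof of (II).

In case (I), the tail of $\varphi$ lies in $\wh E$, whereas $S(r)$ and $S(s)$ lie in $\wh A$. In case (II), each of $S(r)$ and $S(s)$ lies in $\wh E$ or in the subtree at $\lca(e,e'')$, and the tail of $\varphi$ lies in neither. It follows that none of the six exits of $s,b',r,c,b,d$ enters $\wh E$ or $\wh B$. By \eqref{eq:exit}, the first two enter $\wh C$. The next two must then enter $\wh D$, and the last two $\wh A_{i+1}$.
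\end{proof}

\begin{proposition}\label{prop:select}
Case (I) holds, the arcs entering $\wh E$ are $\eps(a)$ and $\eps(p)$, and $x_t$ lies in $\wh E$ for some $t\in[n]$.
\end{proposition}

\begin{proof}
By (P1), each $\bar x_t$ is reachable from $\pi(r)$ and has index at most $\iota(d)$. By Lemma~\ref{lem:two}, the only arc from $S(r)$ that enters one of $\wh E,\wh B,\wh C,\wh D$ is $\eps(r)$. Hence each $\bar x_t$ lies in $S(r)$ or in $\wh D$. Since $\bar x_0=d$ and $\bar x_n=r$, there is some $t\in[n]$ with
\[\bar x_{t-1}\in\wh D\qquad\text{and}\qquad\bar x_t\in S(r).\]

Again by (P1), the leaf $x_t$ is reachable from $\pi(a)$, and $b$ is reachable from $\pi(x_t)$. So $x_t$ lies in $\wh A$, $\wh E$ or $\wh B$. Suppose it lies in $\wh B$. Then every root path using $\eps(b)$ contains $\pi(x_t)$. Likewise, every root path using $\eps(d)$ contains $\pi(\bar x_{t-1})$. So every root path to $\wh A_{i+1}$ meets every wedge on $x_t$ and $\bar x_{t-1}$. As $\wh A_{i+1}$ contains a port of $A_{i+1}$, this contradicts (T1). Thus $x_t$ lies in $\wh A$ or in $\wh E$.

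Assume that (II) holds with $e'=a$. Then $p$ and $g$ lie in $\wh A$, and $x_t$ lies in $\wh E$. If $r$ lies in $\wh E$, then so does $\bar x_t$, and the triplet $\bar x_tg|x_t$ from (T2) contradicts Lemma~\ref{lem:branch}. If $r$ lies in $\wh A$, then the triplet $ra|g$ from (R4) shows that $a$ is reachable from $S(r,g)$. But $S(r,g)$ is contained in the subtree at $\lca(p,g)$ and, by (P2) and (P4), is disjoint from $S(p)$ and $S(g)$. So it contains the tail of neither arc entering $\wh E$, a contradiction.

Assume next that (II) holds with $e'\neq a$, so that $a$ lies in $\wh A$. The triplets $ra|e'$ and $x_ta|e'$ are of types (R4) and (R3). By Lemma~\ref{lem:branch}, neither $r$ nor $x_t$ lies in $\wh E$. So $x_t\in S(a)$ and $\bar x_t\in S(r)$ both lie in $\wh A$, and (T2) shows that $g$ is reachable from $S(\bar x_t,x_t)=S(r,a)$. But $S(r,a)$ is contained in the subtree at $\lca(e,e'')$ and, by (P2) and (P4), is disjoint from $S(a)$, $S(p)$ and $S(g)$. So it contains neither $g$ nor the tail of an arc entering $\wh E$. As $g$ lies in $\wh A$ or $\wh E$, this is again a contradiction.

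Therefore (I) holds. The wedge on $\bar x_t$ and $g$ has apex $\lca(r,g)$, and by (P4) the subtree at this vertex contains $S(a)$ and $S(g)$. By (T2), some root path to $x_t$ therefore avoids $S(a)$ and $S(g)$. If $x_t$ were in $\wh A$, it would lie in $S(a)$. So $x_t$ lies in $\wh E$, and that root path enters $\wh E$ by $\eps(p)$. Since $x_t$ is reachable from $\pi(a)$, the other arc entering $\wh E$ is $\eps(a)$.
\end{proof}

We now restore the subscript $i$. The reticulation arcs of $N$ turn out to be those of the frame.

\begin{corollary}\label{cor:frame}
Every fixed token of a block $H$ lies in $\wh H$. The exits of $a_i$ and $p_i$ enter $\wh E_i$, and the exit of every other port enters the component of its target. The only further reticulation arcs are the arcs $\varphi_i$ from $\wh E_i$ to $\wh B_i$.
\end{corollary}

\begin{proof}
Suppose a fixed token $f$ lies in $\wh E_i$, and let $x_{i,t}$ lie in $\wh E_i$. We have $f\neq a_i$, since $a_i$ lies in $\wh A_i$. If $a_i\leads f$, then $f$ belongs to $B_i$ or is reachable in the frame from a port of $B_i$, so $\iota(f)\geq\iota(B_i)$, which is false. Otherwise $x_{i,t}a_i|f$ is of type (R3) and contradicts Lemma~\ref{lem:branch}. The first statement now follows from Proposition~\ref{prop:count}(i). In particular, no $\varphi_i$ is an exit.

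By \eqref{eq:exit}, the exits of $o$ and $o'$ enter $\wh A_1$. Together with Lemma~\ref{lem:two} and Proposition~\ref{prop:select}, this accounts for all arcs entering the components up to $\wh A_{q+1}$. So the exits of the $2(4q+1)$ ports whose targets are lower blocks are precisely the arcs entering the last $4q+1$ components. Each of these components receives two of the exits, and each lower block is the target of two of the ports. Summed over these ports, the second inequality in \eqref{eq:exit} is therefore an equality. Hence it is an equality for each of them.
\end{proof}

Proposition~\ref{prop:select} provides the first half of a selection. The next result provides the second.

\begin{lemma}\label{lem:lower}
For every $j$, there is some $t\in[n]$ such that $y_{j,t}$ lies in $\wh V_q$ and $z_{j,t}$ lies in $\wh F$.
\end{lemma}

\begin{proof}
By (P1), the parent of each $y_{j,t}$ lies on a path from $\pi(\alpha_j)$ to $\eta_j$. By Corollary~\ref{cor:frame}, such a path leaves $\wh V_q$ by $\eps(\alpha_j)$ and then stays in $\wh Y_j$. So $y_{j,t}$ lies in $\wh V_q$ or $\wh Y_j$. In the same way, $z_{j,t}$ lies in $\wh F$ or $\wh Z_j$.

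Let $t$ be least such that $z_{j,t}$ lies in $\wh F$. It exists because $z_{j,n}=\beta_j$. If $t=1$, then $y_{j,t}=\alpha_j$ lies in $\wh V_q$. Otherwise $z_{j,t-1}$ lies in $\wh Z_j$. Suppose $y_{j,t}$ lies in $\wh Y_j$. Neither of $\wh Y_j$ and $\wh Z_j$ is reachable from the other, so every wedge on $y_{j,t}$ and $z_{j,t-1}$ contains both their tops. Every root path to $w_j$ contains one of these tops, contrary to (T3).
\end{proof}

\begin{lemma}\label{lem:blocked}
If $x$, $y$ and $z$ are leaves in $\wh E_i$, $\wh V_q$ and $\wh F$, respectively, then $xy|z$ is not consistent with $N$.
\end{lemma}

\begin{proof}
Suppose a wedge $\Lambda$ on $x$ and $y$ is disjoint from a root path $P$ to $z$. We use Corollary~\ref{cor:frame} throughout. The apex of $\Lambda$ has index at most $\iota(x)$, so $\Lambda$ contains the top of $\wh V_q$. Hence $P$ avoids $\wh V_q$ and enters $\wh F$ by $\eps(u)$, from $\wh A_{q+1}$. Every root path to $\wh A_{q+1}$ contains the tops of all of $\wh A_1,\ldots,\wh A_{q+1}$. So $\Lambda$ avoids these tops, and its apex lies in $\wh A_i$ or $\wh E_i$.

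The only arcs leaving $\wh A_i\cup\wh E_i\cup\wh B_i\cup\wh C_i\cup\wh D_i$ are $\eps(\ell_i)$ and the two arcs entering $\wh A_{i+1}$. So the leg to $y$ uses $\eps(\ell_i)$, and the apex lies in $\wh A_i$. The leg to $x$ then uses $\eps(a_i)$ or $\eps(p_i)$, and the apex is $\lca(a_i,\ell_i)$ or $\lca(p_i,\ell_i)$. In either case, (P4) shows that $\Lambda$ contains $\lca(a_i,\ell_i)$. It also contains the top of $\wh E_i$.

The path $P$ leaves $\wh A_i$ by one of its six exits. By (P4), the exits of $a_i,r_i,s_i,g_i,\ell_i$ have their tails in the subtree at $\lca(a_i,\ell_i)$. The exit of $p_i$ ends at the top of $\wh E_i$. So $P$ meets $\Lambda$, a contradiction.
\end{proof}

\section{Characterizing consistency: The lower bounds}\label{sec:main}

Combining the last three sections, we can say exactly when $R(\Phi)$ has a solution.

\begin{theorem}\label{thm:char}
With $k=9q+2$, the following statements are equivalent.
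\begin{enumerate}
\item[(i)] Some selection avoids $\Phi$.
\item[(ii)] $R(\Phi)$ is consistent with a normal network with $k$ reticulations.
\item[(iii)] $R(\Phi)$ is consistent with a network with at most $k$ reticulations.
\item[(iv)] $R(\Phi)$ is consistent with a level-$k$ network.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Proposition~\ref{prop:complete}, and (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) is clear.

(iv) $\Rightarrow$ (i): Let $N$ be as in Section~\ref{sec:blocks}. By Proposition~\ref{prop:select} and Lemma~\ref{lem:lower}, there is a selection $(\sigma,\tau)$ with $x_{i,\sigma_i}\in\wh E_i$, $y_{j,\tau_j}\in\wh V_q$ and $z_{j,\tau_j}\in\wh F$ for all $i$ and $j$. By Lemma~\ref{lem:blocked}, no triplet $x_{i,\sigma_i}\,y_{j,\tau_j}|z_{j,\tau_j}$ on the chosen copies is consistent with $N$. In view of (T4), the selection avoids $\Phi$.
\end{proof}

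The problem \textsc{Clique} asks whether a graph with $n$ vertices has $q$ pairwise adjacent vertices. It is W[1]-hard with parameter $q$ \cite{DF95}. Unless ETH fails, it cannot be solved in time $f(q)n^{o(q)}$ for any computable function $f$ \cite{CHKX06} (see also \cite[Chapter 14]{Cyg15}). This brings us to our main result.

\begin{theorem}\label{thm:main}
Given a dense set $R$ of triplets on $X$ and an integer $k$, consider the problems of deciding whether $R$ is consistent with
\begin{enumerate}
\item[(a)] a level-$k$ network,
\item[(b)] a network with at most $k$ reticulations.
\end{enumerate}
Both are W[1]-hard with parameter $k$. Unless ETH fails, neither can be solved in time $f(k)|X|^{o(k)}$ for any computable function $f$. This remains true if the network must belong to a prescribed class that contains all normal networks, such as the class of tree-child networks.
\end{theorem}

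\begin{proof}
Let $G$ be a graph with vertex set $[n]$, and let $2\leq q\leq n$. Let $\Phi$ consist of all $(i,t,j,t')$ such that either $i=j$ and $t\neq t'$, or $i\neq j$ and $\{t,t'\}$ is not an edge of $G$. A selection $(\sigma,\tau)$ avoids $\Phi$ if and only if $\sigma=\tau$ and $\sigma_1,\ldots,\sigma_q$ are pairwise adjacent. By Lemma~\ref{lem:dense} and Theorem~\ref{thm:char}, the map $(G,q)\mapsto(R(\Phi),9q+2)$ is therefore a polynomial-time reduction from \textsc{Clique} to each of the problems in question. This proves W[1]-hardness. Since $k$ is linear in $q$ and $|X|=O(n^3)$, an algorithm with running time $f(k)|X|^{o(k)}$ would solve \textsc{Clique} in time $f'(q)n^{o(q)}$ for some computable $f'$.
\end{proof}

Both (a) and (b) can be solved in time $|X|^{O(k)}$ \cite[Theorems 1 and 2]{TH09}, so under ETH the best possible exponent is $\Theta(k)$. Allowing vertices of higher degree makes no difference, provided a vertex of indegree $d$ counts as $d-1$ reticulations. Indeed, such a network can be made binary without changing its level or its number of reticulations, and without losing a triplet \cite[Lemma 2]{IK11b}.

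Huber and Scholz showed that level-1 representability of their orthology relations is decided by the restrictions to at most five elements \cite[Section 8]{HS16}. Our construction shows that no statement of this kind holds for dense triplet sets at all levels.

\begin{corollary}\label{cor:local}
For every $n\geq2$, there is a dense triplet set $R$ that is consistent with no level-$11$ network although, for every set $L$ of fewer than $n$ leaves, some network with $11$ reticulations is consistent with all triplets of $R$ whose leaves lie in $L$.
\end{corollary}

\begin{proof}
Let $q=1$, let $\Phi$ consist of all quadruples, and put $R=R(\Phi)$. By Theorem~\ref{thm:char}, no level-11 network is consistent with $R$. Given $L$, choose $\sigma_1$ such that $L$ contains no copy of $x_{1,\sigma_1}$, and choose $\tau_1$ arbitrarily. By Proposition~\ref{prop:complete}, the network $N_{\sigma,\tau}$ is as required.
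\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that building a network from a dense triplet set is W[1]-hard, whether the parameter is the level or the number of reticulations, and that under ETH the exponent of the known algorithms is optimal up to a constant factor. In this respect dense triplet sets differ from sets of clusters, for which both problems are fixed-parameter tractable. The hardness does not come from finding the overall shape of the network. By Corollary~\ref{cor:frame}, that shape is forced in our instances, and only the positions at which rows of leaves cross reticulations remain to be chosen.

Some questions lie outside the reach of this construction. The set $R(\Phi)$ omits triplets of the intended network, so it says nothing about inputs that must equal the full triplet set of a network. That problem can be solved in time $O(|R|^{k+1})$ \cite{IK11a}, and it may well be fixed-parameter tractable. At the other extreme, $R(\Phi)$ has more than one triplet on some 3-subsets, and we do not know whether Theorem~\ref{thm:main} holds if exactly one is allowed on each. Finally, our argument uses every reticulation that is available. It would therefore be interesting to know whether the minimum level can be approximated within a constant factor in time $f(k)|X|^{O(1)}$.

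\end{document}
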